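\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{{\sc Peeling Sequences in High Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Take $n$ points in general position in $\RR^d$ and delete them one at a time, always deleting a vertex
of the current convex hull. How small can the number of possible deletion orders be?
All but the last $d$ steps offer at least $d+1$ choices, which gives a lower bound of roughly $(d+1)^n$.
The best upper bound known so far was $d^{(2+o(1))n}$.
We show that the lower bound has the right exponent: the minimum is $d^{(1+o(1))n}$ as $d\to\infty$,
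uniformly in $n>d$. The construction rests on a system of $d^{1+o(1)}$ vectors and as many subspaces
of dimension $d^{o(1)}$, such that any constant fraction of the vectors positively spans $\RR^d$
modulo almost every one of the subspaces.
\end{abstract}

\section{Introduction} \label{sec:intro}

A finite set $P\subset\RR^d$ is in \emph{general position} if each of its subsets with at most $d+1$ points
is affinely independent. A \emph{peeling sequence} of $P$ is an ordering of its points in which every point
is a vertex of the convex hull of itself and the points after it.
For a set in convex position, all orderings qualify. We study the opposite extreme:
how few peeling sequences can $n$ points have, and how does the answer depend on the dimension?

\paragraph{Definitions.}
Let $g(P)$ be the number of peeling sequences of $P$, and let $g_d(n)$ be its smallest value among
$n$-point sets in general position in $\RR^d$. Put $\gamma_d=\limsup_{n\to\infty} g_d(n)^{1/n}$.
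We write $[m]=\{1,\ldots,m\}$, and $\log$ denotes the binary logarithm.
The constants implicit in $O(\cdot)$ are absolute.

Dumitrescu and T\'oth~\cite{DT} proved that $\gamma_d$ is finite; more precisely,
$d+1\le\gamma_d\le (d+1)^{(d+1)^2}$.
Simon~\cite{Si23} showed that $\gamma_d\le (d+k)^{(d+2k-1)/k}$ for all $d\ge3$ and $k\ge1$.
With $k=\lfloor d\ln d\rfloor$, this leaves the gap
\[ d+1\le\gamma_d\le d^{2+o(1)}. \]
He posed the improvement of the upper bound as an open problem, and remarked that he did not expect
much better constructions to exist.

\paragraph{Our results.}
We determine the exponent of $d$.

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ such that for all $d\ge4$ and $n\ge1$,
\[ g_d(n)\le \left(d\cdot 2^{\,C\sqrt{\log d}\,\log\log d}\right)^n. \]
\end{theorem}

\begin{corollary} \label{cor:main}
As $d\to\infty$, we have $\log g_d(n)=(1+o(1))\,n\log d$ uniformly in $n>d$.
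In particular, $\gamma_d=d^{1+o(1)}$.
\end{corollary}

The constructions in~\cite{DT,Si23} consist of $m>d$ thin blocks placed along rays from the origin,
each block being a smaller copy of the construction.
As long as the origin is inside the convex hull, a block can only be peeled from its outer end.
However, the origin can always be brought to the boundary by deleting at most half of the blocks.
The best inequality one can hope for from this argument is therefore $\gamma_d\le m\,\gamma_d^{1/2}$,
and this is where the exponent $2$ comes from.

We keep control of the process until only a vanishing fraction of the blocks is left.
The order inside a block will not be forced. Instead, a typical block will admit only those
orders that are allowed by its projection to a space of dimension $d^{o(1)}$.
The positions and directions of the blocks come from the next theorem, which is the heart of the proof.

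Let $v_1,\ldots,v_m\in\RR^d$, and let $F_1,\ldots,F_m$ be linear subspaces with $v_i\in F_i$.
We say that a set $A\subseteq[m]$ \emph{protects} an index $i$ if
\begin{equation} \label{eq:protect}
y\in F_i^\perp \ \text{ and }\ \ip{y}{v_k}\le0 \text{ for all } k\in A \quad\Longrightarrow\quad y=0.
\end{equation}
Equivalently, the vectors $v_k$, $k\in A$, positively span the quotient $\RR^d/F_i$.

\begin{theorem} \label{thm:protect}
For all integers $s\ge2$ and $d\ge1$ there are vectors $v_1,\ldots,v_m\in\RR^d$ and linear subspaces
$F_i\ni v_i$, with
\[ s\le m\le s^{O(s)}\, d^{\,1+O((\log s)/s)} \qquad\text{and}\qquad \dim F_i\le s^{O(s)}\,d^{1/s}, \]
such that every $A\subseteq[m]$ with $|A|\ge m/s$ protects all but at most $m/s$ of the indices.
\end{theorem}

To prove it, we regard $y$ as a trigonometric polynomial on a finite grid.
The condition $y\in F_i^\perp$ says that $y$ has a small set of prescribed zeros.
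The inequalities in~\eqref{eq:protect} make the zeros spread along lines until they fill the grid.

\paragraph{Related work.}
Peeling sequences were introduced by Dumitrescu~\cite{Du22}, and most of the later work concerns the plane.
There the bound $\gamma_2\le12.29$ of~\cite{DT} was lowered to $9.78$ by Simon~\cite{Si25},
to $8$ by Hisatsuga, Johnston and Miyazaki~\cite{HJM}, and to $6.57$ by Simon~\cite{Si26}.
The authors of~\cite{HJM} also outline how their counting method applies to the construction
of~\cite{Si23}, without stating a resulting bound.

We borrow several ideas. Thin blocks on rays and simplified peeling sequences come from~\cite{DT}.
Choosing the rays so that every open halfspace contains many of them, as in a theorem of Gale~\cite{Ga56},
is the idea of~\cite{Si23}; Lemma~\ref{lem:rays} below is a version of the argument given there.
That the surviving blocks hide parts of one another is exploited in the plane in~\cite{Si26}.
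Flattening at different rates in different coordinates is familiar from the construction of
K\'arolyi and Valtr~\cite{KV03} for the Erd\H{o}s--Szekeres problem in $\RR^d$.

Theorem~\ref{thm:protect} is related to the stabbing of large convex sets by flats, studied by
Har-Peled and Jones~\cite{HJ20}. They need one flat of the family to meet a given convex set,
whereas we need almost all flats to work, and we may choose the points.
The spreading of zeros in its proof resembles the line percolation of Balister, Bollob\'as, Lee and
Narayanan~\cite{BBLN}, who used polynomials to bound the size of percolating sets from below.

Section~\ref{sec:prelim} contains the lower bound and some preliminaries.
In Section~\ref{sec:upper} we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:protect},
which is proved in Section~\ref{sec:protect}. Section~\ref{sec:remarks} contains remarks and an open problem.

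\section{Lower bound and preliminaries} \label{sec:prelim}

\paragraph{Lower bound.}
We recall the argument of~\cite{DT}. A set of more than $d$ points in general position has at least
$d+1$ hull vertices, and the last $d+1$ points can be deleted in any order. Hence for $n>d$,
\begin{equation} \label{eq:lower}
g_d(n)\ge (d+1)!\,(d+1)^{n-d-1}\ge \left(\frac{d+1}{e}\right)^n.
\end{equation}
Corollary~\ref{cor:main} follows from~\eqref{eq:lower} and Theorem~\ref{thm:main}.

\paragraph{Weak peeling sequences.}
It is convenient to allow degenerate positions.
A \emph{configuration} is a finite family $X$ of labeled points in $\RR^d$, not necessarily distinct.
A point $x\in X$ is \emph{outer} if some nonzero linear function attains its maximum over $X$ at $x$;
equivalently, $x$ is not in the interior of the convex hull of $X$.
A \emph{weak peeling sequence} is an ordering of $X$ in which every point is outer in the configuration
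formed by itself and the points after it. Let $G(X)$ be the number of such orderings. Three facts are used
throughout.
\begin{enumerate}[(P1)] \itemsep 1pt
\item $G(X)\le|X|!$, and $G$ is invariant under invertible affine maps.
\item A weak peeling sequence of $X$ induces a weak peeling sequence of every subconfiguration.
\item If $X'$ is a sufficiently small perturbation of $X$, then $G(X')\le G(X)$.
\end{enumerate}
The first two are immediate. The third holds because a point in the interior of the convex hull of a
subconfiguration stays there under small perturbations.
Every hull vertex is outer, so perturbing $X$ into general position gives
\begin{equation} \label{eq:weak}
g_d(|X|)\le G(X) \qquad\text{for every configuration $X$ in $\RR^d$.}
\end{equation}

Suppose that an $n$-point configuration is partitioned into $m$ nonempty \emph{blocks}.
Replacing each point of a weak peeling sequence by the index of its block gives the
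\emph{simplified sequence}. There are at most $m^n$ simplified sequences.
A weak peeling sequence is determined by its simplified sequence and the orders induced on the blocks.
The simplified sequence alone determines the order in which the blocks are exhausted.
A partition of $n$ points into $m$ parts is \emph{equitable} if each part has
$\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ points.

\paragraph{Balanced lists.}
A list of $m$ vectors $w_1,\ldots,w_m$ in a Euclidean space is \emph{balanced} if for every $y\ne0$
at least $m/4$ of the numbers $\ip{y}{w_i}$ are positive. It is \emph{symmetric} if it splits into
pairs of opposite vectors.

\begin{lemma} \label{lem:balanced}
{\rm(i)} For every even $m\ge4D$ there is a symmetric balanced list of $m$ nonzero vectors in $\RR^D$.

{\rm(ii)} If $(u_h)$ and $(z_k)$ are symmetric balanced lists in $\RR^D$ and $\RR^{D'}$, then the list of all
vectors $(u_h,z_k)$ is balanced in $\RR^{D+D'}$.
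\end{lemma}
\begin{proof}
(i) Take $m/2$ vectors, any $D$ of which are linearly independent, together with their negatives.
A nonzero $y$ is orthogonal to fewer than $D\le m/4$ of the $m/2$ pairs, and each of the other pairs
gives one positive product.

(ii) Let $y=(y',y'')$, where we may assume $y''\ne0$. Fix $h$. At least half of the numbers
$\ip{y'}{u_h}+\ip{y''}{z_k}$ are nonzero. Indeed, if $\ip{y'}{u_h}=0$, this holds because $(z_k)$ is balanced.
Otherwise at most one member of each opposite pair gives zero.
Since the list $(u_h,z_k)$ is symmetric, half of all the nonzero products are positive.
\end{proof}

\section{Upper bounds} \label{sec:upper}

\subsection{First construction and analysis} \label{subsec:first}

We first build the blocks of the final construction. They must have few weak peeling sequences both in
$\RR^d$ and in a projection of small dimension. Crude bounds suffice for both.
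Below, $x_1$ denotes the first coordinate of a point $x$.

\begin{lemma} \label{lem:rays}
Let $w_1,\ldots,w_m$ be a balanced list in $\RR^D$, let $n\ge6m$, and let $B\ge m^8$.
For $i\in[m]$, let $X_i$ be a configuration of $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ points in $\RR^D$
with distinct positive first coordinates, such that $G(X_i)\le B^{|X_i|}$ and $\sum_i|X_i|=n$.
Let $\Phi_i^\eta$, $\eta>0$, be invertible linear maps with $\Phi_i^\eta(x)\to x_1w_i$ as $\eta\to0$.
Then for all sufficiently small $\eta$, the configuration $X=\bigcup_i\Phi_i^\eta(X_i)$ satisfies
$G(X)\le B^n$.
\end{lemma}
\begin{proof}
We label the points of $X$ by their preimages. We claim that the following holds for small $\eta$.
If a subconfiguration $Y$ of $X$ misses fewer than $m/4$ blocks, and $x\in X_i$ is outer in $Y$,
then $x_1$ is the largest first coordinate in $Y\cap X_i$.

Suppose not. There are finitely many choices of labels, so we can fix $Y$ and $x,x'\in Y\cap X_i$ with
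$x'_1>x_1$ such that $x$ is outer in $Y$ along a sequence $\eta\to0$.
Let $y_\eta$ be a unit vector such that $\ip{y_\eta}{\cdot}$ is maximized over $Y$ at $\Phi_i^\eta(x)$.
We may assume that $y_\eta$ converges to a unit vector $y$.
As the list is balanced, $Y$ contains a point $x''$ from a block $X_k$ with $\ip{y}{w_k}>0$. In the limit,
\[ x_1\ip{y}{w_i}\ge x''_1\ip{y}{w_k}>0 \qquad\text{and}\qquad x_1\ip{y}{w_i}\ge x'_1\ip{y}{w_i}. \]
These inequalities contradict $x'_1>x_1>0$, and the claim follows.

Now fix a simplified sequence. By the claim, the orders on the first $\lceil m/4\rceil$ blocks to be exhausted
are forced. The other blocks contain at most $\frac{3m}{4}(\frac nm+1)\le\frac{7n}{8}$ points in total.
By (P1) and (P2), we get $G(X)\le m^nB^{7n/8}\le B^n$.
\end{proof}

\begin{lemma} \label{lem:blocks}
Let $1\le\ell<d$, and let $\pi\colon\RR^d\to\RR^\ell$ be the projection to the first $\ell$ coordinates.
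Put $B_1=(4\ell)^8$ and $B_2=(64\ell^2d)^8$. For every $n\ge1$ there is an $n$-point configuration $S$
in $\RR^d$ with
\[ G(\pi S)\le B_1^n \qquad\text{and}\qquad G(S)\le B_2^n. \]
\end{lemma}
\begin{proof}
Put $a=4\ell$, let $\kappa$ be the smallest integer with $a^\kappa\ge4d$, and let $m=a^{\kappa+1}$.
Then $m\le64\ell^2d$, so that $B_1=a^8$ and $B_2\ge m^8$.
Say that an $n$-point configuration $S$ in $\RR^d$ has \emph{type} $t$ if $G(\pi S)\le B_1^n$ and $S$ has an
equitable partition into $a^t$ parts, possibly empty, in which every part $Y$ satisfies
$G(Y)\le B_2^{|Y|}$. We need a configuration of type $0$.
We show by induction on $n$ that all types $t\ge0$ occur.
For $n<6a$ every configuration has every type, by (P1).

Let $n\ge6a$, and split $n=n_1+\cdots+n_a$ equitably. Put $t'=t-1$ if $t\ge1$, and $t'=\kappa$ if $t=0$.
For $h\in[a]$, take a configuration $S_h$ of type $t'$ with $n_h$ points, and denote its parts by
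$S_{h,k}$, $k\in[a^{t'}]$. After a translation and a small perturbation, the first coordinates in $S_h$ are
positive and distinct. By (P3), applied to $\pi S_h$ and to the parts, this preserves the type.

Let $u_1,\ldots,u_a$ be a symmetric balanced list of nonzero vectors in $\RR^\ell$.
Extend $u_h$ to a basis, and let $\varphi_h^\eta$ be the linear map of $\RR^\ell$ that sends the first standard
basis vector to $u_h$ and the others to $\eta$ times the other vectors of this basis.
If $t=0$, let $(z_k)$ be a symmetric balanced list of $a^\kappa$ vectors in $\RR^{d-\ell}$.
If $t\ge1$, let all $z_k$ be zero. Define
\[ \Phi_{h,k}^\eta(x)=\Big(\varphi_h^\eta(\pi x),\ x_1z_k+\eta\,(x_{\ell+1},\ldots,x_d)\Big),
\qquad S=\bigcup_{h,k}\Phi_{h,k}^\eta(S_{h,k}). \]
The maps $\Phi_{h,k}^\eta$ are linear and invertible, and $\Phi_{h,k}^\eta(x)\to x_1(u_h,z_k)$ as $\eta\to0$.

The first $\ell$ coordinates of $\Phi_{h,k}^\eta(x)$ do not depend on $k$, so
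$\pi S=\bigcup_h\varphi_h^\eta(\pi S_h)$. Lemma~\ref{lem:rays} gives $G(\pi S)\le B_1^n$ for small $\eta$.
The images of the $S_{h,k}$ form an equitable partition of $S$ into $a^{t'+1}$ parts, and by (P1) each part $Y$
satisfies $G(Y)\le B_2^{|Y|}$. This settles the case $t\ge1$.

If $t=0$, there are $m$ parts, and it remains to show that $G(S)\le B_2^n$.
For $n<6m$ this follows from (P1). For $n\ge6m$ and small $\eta$ it follows from Lemma~\ref{lem:rays},
since the list $(u_h,z_k)$ is balanced by Lemma~\ref{lem:balanced}.
\end{proof}

\subsection{Second construction and analysis} \label{subsec:second}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Lemma~\ref{lem:blocks} with $\ell=1$ and~\eqref{eq:weak} give $g_d(n)\le(64d)^{8n}$.
By adjusting $C$, we may therefore assume that $d$ is large.
Write $L=\sqrt{\log d}\,\log\log d$, and apply Theorem~\ref{thm:protect} with $s=\lceil\sqrt{\log d}\,\rceil$.
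We obtain vectors $v_1,\ldots,v_m$ and subspaces $F_i$ of dimension at most $\ell$, where
\[ m\le d\cdot2^{O(L)} \qquad\text{and}\qquad 1\le\ell\le2^{O(L)}. \]
In particular, $\ell<d$. Enlarging $F_i$ preserves~\eqref{eq:protect}, so we may assume that
$\dim F_i=\ell$ for all $i$.

If $n<m$, then $g_d(n)\le n!\le m^n$ and we are done. Let $n\ge m$, and split $n=n_1+\cdots+n_m$ equitably;
then $1\le n_i\le2n/m$. Let $S_i$ be the configuration of $n_i$ points given by Lemma~\ref{lem:blocks}.
Let $T_i$ be an invertible linear map of $\RR^d$ that takes the span of the first $\ell$ standard basis vectors
onto $F_i$. Define
\[ \Psi_i^\eta(x)=v_i+T_i\big(\eta x_1,\ldots,\eta x_\ell,\ \eta^2x_{\ell+1},\ldots,\eta^2x_d\big),
\qquad X=\bigcup_{i=1}^m\Psi_i^\eta(S_i). \]
Thus the $i$th block is a tiny copy of $S_i$, located at $v_i$ and flattened along $F_i$.
As before, we label the points of $X$ by their preimages.
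For sufficiently small $\eta$, the following property holds.

\begin{enumerate}[(I)]
\item Suppose that $A$ protects $i$, and that a subconfiguration $Y$ of $X$ meets every block with index in $A$.
If $x\in S_i$ is outer in $Y$, then $\pi x$ is outer in $\pi(Y\cap S_i)\subset\RR^\ell$.
\end{enumerate}

Indeed, otherwise the same $A$, $i$, $Y$, $x$ violate (I) along a sequence $\eta\to0$.
Let $y_\eta$ be a unit vector such that $\ip{y_\eta}{\cdot}$ is maximized over $Y$ at $\Psi_i^\eta(x)$,
and assume that $y_\eta$ converges to a unit vector $y$.
For $x'\in Y\cap S_i$, divide the inequality $\ip{y_\eta}{\Psi_i^\eta(x')-\Psi_i^\eta(x)}\le0$ by $\eta$
and pass to the limit. This gives
\[ \ip{\pi(T_i^{\mathsf T}y)}{\pi x'-\pi x}\le0 \qquad\text{for all } x'\in Y\cap S_i. \]
Since $\pi x$ is not outer, $\pi(T_i^{\mathsf T}y)=0$; that is, $y\in F_i^\perp$.
Comparing $x$ with a point of $Y$ in the $k$th block, for $k\in A$, we get in the limit
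$\ip{y}{v_k}\le\ip{y}{v_i}=0$. This contradicts~\eqref{eq:protect} and proves (I).

Fix a simplified sequence, and let $A$ consist of the indices of the last $\lceil m/s\rceil$ blocks to be
exhausted. Call an index \emph{exceptional} if it belongs to $A$ or is not protected by $A$.
There are at most $\lceil m/s\rceil+m/s\le3m/s$ exceptional indices, and their blocks contain
at most $6n/s$ points. By (P1) and (P2), an exceptional block has at most $G(S_i)\le B_2^{n_i}$ possible orders.

If $i$ is not exceptional, then all blocks with index in $A$ are still nonempty whenever a point of the $i$th
block is deleted. By (I), the order induced on this block is a weak peeling sequence of $\pi S_i$.
There are at most $B_1^{n_i}$ such orders. Summing over the simplified sequences and using~\eqref{eq:weak},
we obtain
\[ g_d(n)\le G(X)\le\left(m\,B_1\,B_2^{6/s}\right)^n. \]
Here $m\le d\cdot2^{O(L)}$, $B_1=(4\ell)^8\le2^{O(L)}$, and $B_2^{6/s}\le(64d^3)^{48/s}\le2^{O(\sqrt{\log d})}$.
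The theorem follows.
\qed

\section{Protecting almost all blocks} \label{sec:protect}

This section contains the proof of Theorem~\ref{thm:protect}. Set
\[ j=\lceil\log(4s)\rceil,\qquad \tau=\frac1{8js},\qquad M=128j^2s^3,\qquad r=\lceil d^{1/s}\rceil, \]
and choose, by Bertrand's postulate, a prime $q$ with $256s^4Mr<q\le512s^4Mr$. Note that
\begin{equation} \label{eq:sizes}
j=O(\log s),\qquad M\le s^{O(1)},\qquad q\le s^{O(1)}d^{1/s}.
\end{equation}

\subsection{The vectors} \label{subsec:vectors}

Let $\zeta$ be a primitive complex $q$th root of unity. Consider the real-valued functions on $\FF_q^{s+1}$ that
are complex linear combinations of the characters $x\mapsto\zeta^{\xi\cdot x}$, where
$\xi\in\{-r,\ldots,r\}^{s+1}$. These characters are distinct, and their set is closed under conjugation.
Hence the functions form a real vector space of dimension $(2r+1)^{s+1}\ge d$.
Fix a $d$-dimensional subspace $W$ of this space, and identify it with $\RR^d$.
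Every linear functional on $W$ then has the form $f\mapsto\ip{f}{v}$ for some $v\in\RR^d$.

Let $\Lambda$ be the set of the $Mq$ functions $\lambda\colon\FF_q\to\FF_q$ of the form $\lambda(u)=au+b$, with
slope $a\in[M]$ and $b\in\FF_q$. We call them \emph{letters}. As $M<q$, two distinct letters agree for at most one
value of $u$. A \emph{word} $\omega=\lambda_1\cdots\lambda_t$ of length $t$, $0\le t\le s$, defines the affine
subspace
\[ E(\omega)=\{(u,x_1,\ldots,x_s)\in\FF_q^{s+1} : x_i=\lambda_i(u) \text{ for } 1\le i\le t\}. \]
The empty word $\emptyset$ defines the whole space. A word of length $s$ is \emph{full}. In this case
$E(\omega)$ is a line, with points $\omega(u)=(u,\lambda_1(u),\ldots,\lambda_s(u))$, $u\in\FF_q$.

\begin{lemma} \label{lem:zeros}
If $f\in W$ vanishes on at least a $1/(64s^3)$ fraction of $E(\omega)$, then it vanishes on $E(\omega)$.
\end{lemma}
\begin{proof}
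Let $\omega$ have length $t$, and use $u,x_{t+1},\ldots,x_s$ as coordinates on $E(\omega)$.
The restriction of $f$ is a combination of characters whose integer frequencies have absolute value at most
$r(1+tM)$ in $u$ and at most $r$ in each other coordinate. After multiplication by a suitable character,
it becomes a complex polynomial in $\zeta^u,\zeta^{x_{t+1}},\ldots,\zeta^{x_s}$ of total degree at most
$2r(1+tM+s-t)\le4rsM$.
By the Schwartz--Zippel lemma~\cite{Sc80}, a nonzero polynomial of degree at most $\Delta$ vanishes on at most
a $\Delta/q$ fraction of a Cartesian power of a $q$-element set. We apply this to the set of $q$th roots of unity,
and note that $4rsM/q<1/(64s^3)$.
\end{proof}

A \emph{test} is a triple $(\omega,\mathbf u,\sigma)$, where $\omega$ is a full word, $\mathbf u\in\FF_q^j$,
and $\sigma\in\{-1,1\}^j$. The vector $v\in\RR^d$ of this test is defined by
\[ \ip{f}{v}=\sum_{i=1}^j\sigma_i\,f(\omega(u_i)) \qquad (f\in W). \]
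We identify the set of tests with $[m]$ and let $v_1,\ldots,v_m$ be their vectors. By~\eqref{eq:sizes},
\[ s\le m=(Mq)^s(2q)^j\le s^{O(s)}\,d^{\,1+j/s}, \]
as the theorem requires.

\subsection{Spreading of zeros} \label{subsec:spread}

Throughout this subsection, fix a set $A$ of at least $m/s$ tests.
Call $f\in W$ \emph{feasible} if $\ip{f}{v_k}\le0$ for all $k\in A$.
A set $Z\subseteq\FF_q^{s+1}$ \emph{forces} a word $\omega$ if every feasible function that vanishes on $Z$
also vanishes on $E(\omega)$. We are looking for a small set that forces the empty word.

A full word is \emph{heavy} if at least a $1/(2s)$ fraction of its tests belong to $A$.
By averaging, at least a $1/(2s)$ fraction of the full words are heavy.
A tuple $(u_1,\ldots,u_{j-1})\in\FF_q^{j-1}$ is a \emph{trigger} of a full word $\omega$ if
$\{\omega(u_1),\ldots,\omega(u_{j-1})\}$ forces $\omega$.

\begin{lemma} \label{lem:trigger}
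Every heavy word has at least $\tau q^{j-1}$ triggers.
\end{lemma}
\begin{proof}
Let $\omega$ be heavy, and for $\mathbf u\in\FF_q^j$ let
$\Sigma(\mathbf u)=\{\sigma : (\omega,\mathbf u,\sigma)\in A\}$.
The tests in $A$ with $|\Sigma(\mathbf u)|=1$ make up at most a $2^{-j}\le1/(4s)$ fraction of the tests of
$\omega$. Hence $|\Sigma(\mathbf u)|\ge2$ for at least a $1/(4s)$ fraction of the tuples $\mathbf u$.
For each of them, there is a position at which both signs occur in $\Sigma(\mathbf u)$.
Some position $i$ serves for a set $U$ of at least $q^j/(4js)=2\tau q^j$ tuples.

By averaging, at least $\tau q^{j-1}$ of the tuples $(u_k)_{k\ne i}$ are completed to a member of $U$ by
at least $\tau q$ values of $u_i$. We show that each such tuple is a trigger.
Let $f$ be feasible and vanish at $\omega(u_k)$ for all $k\ne i$.
For every completing value $u_i$, two tests in $A$ give $f(\omega(u_i))\le0$ and $-f(\omega(u_i))\le0$.
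So $f$ has at least $\tau q$ zeros on $E(\omega)$. Since $\tau\ge1/(64s^3)$, Lemma~\ref{lem:zeros} applies.
\end{proof}

We now define a random set $Z(\omega)\subseteq E(\omega)$ for every word $\omega$.
Its distribution does not depend on $A$. Put
\[ R=2\cdot6^j/\tau=16js\,6^j \qquad\text{and}\qquad K=R(j-1)M\le s^{O(1)}. \]
If $\omega$ is full, let $Z(\omega)=E(\omega)$. Otherwise, draw $K$ letters independently and uniformly from
$\Lambda$. For each draw $\lambda$, generate a fresh independent copy of $Z(\omega\lambda)$, and let
$Z(\omega)$ be the union of these $K$ sets. Clearly $|Z(\emptyset)|\le K^sq$.
For the analysis, we divide the $K$ draws into $R$ \emph{rounds}, each consisting of $j-1$ \emph{groups} of
$M$ draws.

Call a word of length $t$ \emph{rich} if the fraction of heavy words among its full extensions is at least
\[ \beta_t=\frac{2s-t}{4s^2}. \]
The empty word is rich. We have $\beta_t\ge1/(4s)$ and $\beta_t-\beta_{t+1}=1/(4s^2)$.

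\begin{lemma} \label{lem:force}
If $\omega$ is rich, then $Z(\omega)$ forces $\omega$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
We use downward induction on the length $t$ of $\omega$. The case $t=s$ is trivial, so let $t<s$.

\medskip
\emph{Step 1. Many heavy lines are almost covered by other rich subspaces.}
Let $\Gamma$ be the set of letters $\lambda$ for which $\omega\lambda$ is rich.
Then $\beta_t\le|\Gamma|/(Mq)+\beta_{t+1}$, so $|\Gamma|\ge Mq/(4s^2)$.
For $\lambda\in\Gamma$, call a value $u\in\FF_q$ \emph{shared} if $\lambda'(u)=\lambda(u)$ for some
$\lambda'\in\Gamma\setminus\{\lambda\}$, and \emph{private} otherwise.
Distinct pairs $(\lambda,u)$ with $u$ private for $\lambda$ give distinct points $(u,\lambda(u))\in\FF_q^2$.
Hence there are at most $q^2$ such pairs.

Let $\Gamma'$ consist of the letters in $\Gamma$ that have at most $\tau q/(2j)$ private values. Then
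\[ |\Gamma\setminus\Gamma'|\le\frac{2jq}{\tau}=\frac{Mq}{8s^2},
\qquad\text{and so}\qquad |\Gamma'|\ge\frac{Mq}{8s^2}. \]
Let $H$ be the set of heavy words that begin with $\omega\lambda$ for some $\lambda\in\Gamma'$.
As $\beta_{t+1}\ge1/(4s)$, the set $H$ contains at least a $1/(32s^3)$ fraction of the full extensions of $\omega$.

\medskip
\emph{Step 2. Each word in $H$ is forced with probability at least $3/4$.}
Fix $\omega^*\in H$, beginning with $\omega\lambda$. By Lemma~\ref{lem:trigger}, the number of triggers of
$\omega^*$ all of whose entries are shared values of $\lambda$ is at least
\begin{equation} \label{eq:shared}
\tau q^{j-1}-(j-1)\frac{\tau}{2j}\,q^{j-1}\ge\frac\tau2\,q^{j-1}.
\end{equation}
For each shared value $u$, choose $\lambda_u\in\Gamma\setminus\{\lambda\}$ with $\lambda_u(u)=\lambda(u)$.
Then $\omega^*(u)\in E(\omega\lambda_u)$. The letters $\lambda_u$ are distinct, because another letter agrees with
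$\lambda$ at most once. They form a set $N$ with $|N|\le q=|\Lambda|/M$.

Say that a group \emph{finds} the shared value $u$ if exactly one of its $M$ draws lies in $N$,
this draw equals $\lambda_u$, and the copy of $Z(\omega\lambda_u)$ generated for it forces $\omega\lambda_u$.
In this case every feasible function that vanishes on $Z(\omega)$ vanishes at $\omega^*(u)$.
A group finds at most one value. Since $\omega\lambda_u$ is rich, the induction hypothesis shows that it finds
a given shared value with probability at least
\[ M\cdot\frac1{Mq}\cdot\frac12\cdot\left(1-\frac1M\right)^{M-1}\ge\frac1{2eq}\ge\frac1{6q}. \]

A round \emph{succeeds} if its $j-1$ groups, in order, find the entries of a trigger of $\omega^*$.
The groups are independent, and different triggers give disjoint events.
By~\eqref{eq:shared}, a round succeeds with probability at least
$\frac\tau2q^{j-1}(6q)^{-(j-1)}\ge\tau6^{-j}=2/R$.
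The probability that all $R$ rounds fail is at most $e^{-2}<1/4$.
If some round succeeds, then $Z(\omega)$ forces $\omega^*$.

\medskip
\emph{Step 3. The forced lines determine the subspace.}
By Step 2 and Markov's inequality, with probability at least $1/2$ the set $Z(\omega)$ forces at least half of
the words in $H$. Suppose that this happens. Then at least $(Mq)^{s-t}/(64s^3)$ full extensions of $\omega$ are
forced. Each of their lines has $q$ points. Each point of $E(\omega)$ lies on exactly $M^{s-t}$ lines defined by
full extensions of $\omega$, one for each choice of the remaining slopes.
The forced lines therefore cover at least $q^{s-t+1}/(64s^3)=|E(\omega)|/(64s^3)$ points.
By Lemma~\ref{lem:zeros}, $Z(\omega)$ forces $\omega$.
\end{proof}

\subsection{The subspaces} \label{subsec:subspaces}

\paragraph{Proof of Theorem~\ref{thm:protect}.}
Independently for each $i\in[m]$, let $Z_i$ be the union of $3s$ independent copies of $Z(\emptyset)$.
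Let $F_i$ be spanned by $v_i$ and the vectors that represent the functionals $f\mapsto f(x)$, $x\in Z_i$.
By~\eqref{eq:sizes},
\[ \dim F_i\le1+3sK^sq\le s^{O(s)}d^{1/s}. \]

Fix $A\subseteq[m]$ with $|A|\ge m/s$. Every $f\in F_i^\perp$ vanishes on $Z_i$.
Hence $A$ protects $i$ as soon as one of the $3s$ copies forces the empty word.
By Lemma~\ref{lem:force}, the index $i$ is unprotected with probability at most $2^{-3s}$,
and these events are independent for different $i$.
Thus more than $m/s$ indices are unprotected with probability at most
\[ 2^m\cdot\left(2^{-3s}\right)^{m/s}=2^{-2m}. \]
There are at most $2^m$ sets $A$. So with positive probability the subspaces $F_i$ work for all of them.
This completes the proof of Theorem~\ref{thm:protect}, and with it the proof of Theorem~\ref{thm:main}.
\qed

\section{Concluding remarks} \label{sec:remarks}

Theorem~\ref{thm:main} also controls the size of the convex hull during random peeling.
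Let $P$ be a set of $n\ge d^2$ points satisfying its bound, and delete a uniformly random hull vertex in each step.
If $h_t$ is the number of vertices in step $t$, then the entropy of the resulting sequence is
$\sum_t\mathbb E\log h_t$, and it cannot exceed $\log g(P)$.
Since $h_t>d$ in all but the last $d$ steps, Markov's inequality shows that the expected fraction of steps with
$h_t>d\cdot2^{(\log d)^{2/3}}$ tends to $0$ as $d\to\infty$, however large $n$ is.
So for almost the entire process the hull has only $d^{1+o(1)}$ vertices.

Our construction is designed for large $d$. It improves nothing in the plane, and we have not optimized $C$.
The factor $2^{C\sqrt{\log d}\log\log d}$ comes from balancing two kinds of losses in Theorem~\ref{thm:protect}.
Each of the $s$ coordinates $x_i$ of the grid costs a factor $s^{O(1)}$, while the tests on a line cost a factor
of about $q^j$. We do not know whether an unbounded factor is needed at all.

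\begin{problem}
Is $\gamma_d=O(d)$, or does $\gamma_d/d$ tend to infinity?
\end{problem}

\end{document}
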